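\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the unavoidable patterns theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that both colors in a $2$-edge-coloring of $K_n$ have density at least $\epsilon$. Fox and Sudakov, sharpening the solution by Cutler and Mont\'agh of a conjecture of Bollob\'as, showed that if $n \geq (16/\epsilon)^{2k+1}$, then there are $2k$ vertices on which one of the colors is exactly a $k$-clique or exactly two disjoint $k$-cliques. We give a short proof of this theorem that uses only the Erd\H{o}s--Szekeres bound, the pigeonhole principle and double counting. The proof also shows that $n \geq (28/\epsilon)^k$ is enough.
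\end{abstract}

\section{Introduction}

For positive integers $s$ and $t$, write $R(s,t)$ for the smallest $n$ such that any red-blue coloring of the edges of $K_n$ has a red $K_s$ or a blue $K_t$. Erd\H{o}s and Szekeres \cite{ErSz} proved by a short induction that
\begin{equation}\label{ES}
R(s,t) \leq \binom{s+t-2}{t-1}.
\end{equation}
In particular, any $4^k$ vertices contain a monochromatic $k$-clique. Inequality (\ref{ES}) is the only result that our proof quotes.

When both colors are used often, one can also ask for subgraphs in which both appear. Let $\mathcal{F}_k$ consist of those red-blue colorings of $K_{2k}$ in which the edges of some color are precisely the edges of one $k$-clique, or of two disjoint $k$-cliques. For $0<\epsilon \leq 1/2$, call a coloring of $K_n$ {\it $\epsilon$-balanced} if each color is used at least $\epsilon\binom{n}{2}$ times. Bollob\'as conjectured that a member of $\mathcal{F}_k$ appears in every $\epsilon$-balanced coloring of $K_n$ once $n$ reaches some threshold $n(k,\epsilon)$. Cutler and Mont\'agh \cite{CuMo} confirmed this with a threshold of $4^{k/\epsilon}$. Fox and Sudakov \cite{FoSu} then showed that $n \geq (16/\epsilon)^{2k+1}$ suffices, and that $n(k,\epsilon)>\epsilon^{-(k-1)/2}$ for $k \geq 2$. For the upper bound they first find many vertices of large degree in both colors, and then apply a two-colored form of dependent random choice to these vertices.

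Several other proofs of the conjecture are known. Short arguments that combine Ramsey's theorem with the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} appear in \cite{BLM,CHM,CGK}, but they do not give a bound of the form $\epsilon^{-ck}$. Bowen, Lamaison and M\"uyesser \cite{BLM} obtain such a bound for any number of colors, again by dependent random choice. Gir\~ao and Narayanan \cite{GiNa} proved that $n(k,\epsilon) \leq C_k\epsilon^{-k}$ for some $C_k$ depending on $k$. Bowen, Hansberg, Montejano and M\"uyesser \cite{BHMM} deduced this very quickly from the dependent random choice lemma. Their argument applies a Ramsey number to a bipartite Ramsey number, so it needs $n$ to be doubly exponential in $k$ and does not recover the bound of \cite{FoSu}.

We give an elementary proof of the following statement. Since $(16/\epsilon)^{2k+1} \geq (28/\epsilon)^k$, it contains the theorem of Fox and Sudakov for all $k$ and $\epsilon$.

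\begin{theorem}\label{main}
Let $k$ be a positive integer and $0<\epsilon \leq 1/2$. For $n \geq (28/\epsilon)^k$, a member of $\mathcal{F}_k$ appears in every $\epsilon$-balanced coloring of $K_n$.
\end{theorem}

\noindent Taking $\epsilon=28n^{-1/k}$ gives the theorem of Gir\~ao and Narayanan with a constant that is independent of $k$.

\begin{corollary}\label{turan}
A red-blue coloring of $K_n$ that uses each color at least $14n^{2-1/k}$ times contains a member of $\mathcal{F}_k$.
\end{corollary}

The idea of the proof is that, in a coloring with no member of $\mathcal{F}_k$, a single red clique of order $2k-1$ forces large red cliques everywhere. In particular, there is one of order about $2k/\epsilon$ among the vertices of high blue degree, and counting the blue edges that leave it gives a contradiction. Finding this clique costs only an off-diagonal Ramsey number, which is why the bound is polynomial in $1/\epsilon$. We need neither dependent random choice nor vertices of large degree in both colors.

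The individual steps have precedents. The counting in Lemma \ref{few} is that of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Gir\~ao and Narayanan \cite{GiNa} also rule out a large clique of one color among the vertices of high degree in the other. Sorting vertices by the colors they send to a small fixed set is used in \cite{BLM}. Gir\~ao and Munh\'a Correia \cite{GiMC} use one monochromatic clique to produce a large set with no $k$-clique of a given color, and off-diagonal Ramsey numbers are used to find induced complete bipartite graphs in \cite{LTTZ}. Our contribution is the way these steps are combined.

Section \ref{sectionproof} contains the whole proof, and Section \ref{sectionremarks} has two remarks on it. The {\it blue degree} of a vertex is the number of blue edges containing it, and a {\it common blue neighbor} of a set $D$ is a vertex joined in blue to all of $D$.

\section{Proof of Theorem \ref{main}}\label{sectionproof}

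Our first lemma spreads one small red clique to every large set of vertices.

\begin{lemma}\label{spread}
Suppose a red-blue coloring of $K_n$ has a red clique $X$ of order $2k-1$ and no member of $\mathcal{F}_k$. Then for every $m \geq 1$, each set $A$ of at least $4^kR(m,k)$ vertices contains a red clique of order $m$.
\end{lemma}
\begin{proof}
Split $A \setminus X$ into $2^{2k-1}$ classes according to the colors that a vertex sends to the vertices of $X$. As $|A \setminus X| \geq 2^{2k-1}R(m,k)$, some class $W$ has at least $R(m,k)$ vertices. Each vertex of $X$ sends only one color to $W$, so some $k$ of them send the same color. These $k$ vertices form a red clique, and together with any blue $k$-clique in $W$ they would give a member of $\mathcal{F}_k$. Hence $W$ has no blue $k$-clique, and so it has a red clique of order $m$.
\end{proof}

The second lemma bounds the blue degrees in a red clique.

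\begin{lemma}\label{few}
Suppose a red-blue coloring of $K_n$ has no member of $\mathcal{F}_k$, and let $Q$ be a red clique of order $m \geq k$. Then the blue degrees of the vertices of $Q$ sum to less than $(k-1)(n-1)+4^k\binom{m}{k}$.
\end{lemma}
\begin{proof}
Every $k$-subset $D$ of $Q$ has fewer than $4^k$ common blue neighbors. Otherwise these neighbors would contain a monochromatic $k$-clique, which forms a member of $\mathcal{F}_k$ with $D$ whatever its color. For $v \notin Q$, let $b(v)$ be the number of blue edges from $v$ to $Q$. Every integer $b \geq 0$ satisfies $b \leq k-1+\binom{b}{k}$, so the sum of the blue degrees in $Q$ is
$$\sum_{v \notin Q} b(v) \leq (k-1)(n-1)+\sum_{v \notin Q}\binom{b(v)}{k}.$$
The last sum counts the pairs $(D,v)$ in which $v$ is a common blue neighbor of a $k$-subset $D$ of $Q$, so it is less than $4^k\binom{m}{k}$.
\end{proof}

It remains to apply the two lemmas to the vertices of high blue degree.

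\medskip
\noindent {\bf Proof of Theorem \ref{main}:} Put $m=\lceil 2k/\epsilon \rceil$ and $M=\binom{m+k-1}{k}$. Since $m+k-1 \leq \frac{5k}{2\epsilon}$, the estimate $\binom{a}{k} \leq (ea/k)^k$ gives $M<(7/\epsilon)^k$. Therefore
\begin{equation}\label{size}
n-1 \geq 4^kM, \qquad \mbox{and by (\ref{ES}),} \qquad R(m,k) \leq \frac{kM}{m+k-1} \leq \frac{\epsilon M}{2}.
\end{equation}

Suppose that some $\epsilon$-balanced coloring of $K_n$ has no member of $\mathcal{F}_k$. As $n \geq 16^k$, it has a monochromatic clique of order $2k-1$, and by symmetry we may take this clique to be red.

Let $d=\epsilon(n-1)/2$, and let $A$ be the set of vertices of blue degree at least $d$. The sum of all blue degrees is at least $2dn$ and at most $|A|n+dn$. Hence $|A| \geq d$, and $d \geq 4^kR(m,k)$ by (\ref{size}). By Lemma \ref{spread}, $A$ contains a red clique of order $m$. The blue degrees of its vertices sum to at least
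$$md \geq k(n-1) \geq (k-1)(n-1)+4^k\binom{m}{k},$$
where we used (\ref{size}) and $M \geq \binom{m}{k}$. This contradicts Lemma \ref{few}. \hfill$\Box$

\section{Concluding Remarks}\label{sectionremarks}

The proof uses only one of the two density assumptions, namely the one for the color opposite to that of the initial clique. Viewing the blue edges as a graph, the same argument gives the following. If $0<\epsilon \leq 1/2$ and $n \geq (28/\epsilon)^k$, then every $n$-vertex graph with at least $\epsilon\binom{n}{2}$ edges and an independent set of order $2k-1$ has one of three induced subgraphs: $K_{k,k}$, a $k$-clique together with $k$ isolated vertices, or the complement of the latter.

Together with the lower bound in \cite{FoSu}, Theorem \ref{main} gives
$$\epsilon^{-(k-1)/2}<n(k,\epsilon) \leq \left\lceil (28/\epsilon)^k \right\rceil$$
for all $k \geq 2$ and $\epsilon \leq 1/2$. The exponent in the upper bound is likely to be the correct one for small $\epsilon$. Indeed, Gir\~ao and Narayanan \cite{GiNa} showed that for fixed $k \geq 3$ the order $n^{2-1/k}$ in Corollary \ref{turan} is best possible, provided that there are $K_{k,k}$-free graphs with $n$ vertices and $\Omega(n^{2-1/k})$ edges, as is conjectured.

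\end{document}
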